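\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{mathptmx}
\usepackage{parskip,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The stable rank of Dirichlet multiplier algebras and of the Nevanlinna class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30H80, 46J15; Secondary 30H15, 31C25}
\keywords{Balayage, Bass stable rank, Dirichlet space, discretization, multiplier algebra, Nevanlinna class}

\begin{abstract}
We prove that the multiplier algebra of the Dirichlet space, and of every Dirichlet space with a superharmonic weight, has Bass stable rank one. We also prove that the Nevanlinna class has stable rank two.
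\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a commutative ring with identity. A tuple $(f_1,\dots,f_{n+1})$ of elements of $A$ is called unimodular if it generates $A$ as an ideal. It is called reducible if there are $g_1,\dots,g_n\in A$ for which
\begin{equation*}
  (f_1+g_1f_{n+1},\dots,f_n+g_nf_{n+1})
\end{equation*}
is unimodular. The stable rank of $A$, introduced by H.\ Bass in~\cite{Bass}, is the least $n\ge1$ such that every unimodular $(n+1)$-tuple is reducible. Thus $A$ has stable rank one when for each unimodular pair some $f_1+gf_2$ is invertible.

Let $H^\infty$ denote the bounded analytic functions in the unit disk $\D$. By L.\ Carleson's Corona Theorem~\cite{Carleson}, a pair in $H^\infty$ is unimodular exactly when, after multiplication by a constant,
\begin{equation}
\label{eq:corona}
  \|f_1\|_\infty\le1,\qquad \|f_2\|_\infty\le1,\qquad |f_1|+|f_2|\ge\delta \quad\text{in }\D
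\end{equation}
for some $0<\delta<1$. The disk algebra has stable rank one. See~\cite{JMW} or~\cite{CS}. A deep theorem of S.\ Treil~\cite{Treil} states that so does $H^\infty$.

Given a positive superharmonic function $\rho$ in $\D$, the Dirichlet space $D_\rho$ consists of the functions $f$ in the Hardy space $H^2$ with
\begin{equation*}
  \int_\D |f'|^2\rho\dd A<\infty .
\end{equation*}
The weight $\rho=1$ gives the classical Dirichlet space, the weights $(1-|z|^2)^\alpha$, $0<\alpha\le1$, give the standard weighted spaces, and the Poisson integral of a measure $\mu$ gives S.\ Richter's space $D(\mu)$. See~\cite{Aleman} and~\cite{Richter}. The multiplier algebra
\begin{equation*}
  M(D_\rho)=\{\varphi\colon \varphi D_\rho\subset D_\rho\}
\end{equation*}
is a subalgebra of $H^\infty$. The Corona Theorem for multipliers of the classical space is due to V.\ Tolokonnikov~\cite{Tolokonnikov}. See also~\cite{Trent}, and~\cite{Luo2} for the spaces $D(\mu)$. Much less is known about the stable rank. S.\ Luo showed in~\cite{Luo1} that it is one for the multipliers of $D(\mu)$ when $\mu$ is a finite sum of point masses. To our knowledge the following question has remained open.

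\begin{enumerate}
\item Does the multiplier algebra of the Dirichlet space have stable rank one?
\end{enumerate}

We answer it for all superharmonic weights at once.

\begin{theorem}
\label{thm:dirichlet}
Let $\rho$ be a positive superharmonic function in $\D$. Then the algebras $M(D_\rho)$ and $H^\infty\cap D_\rho$ have stable rank one.
\end{theorem}

The reason is that Treil's theorem has a solution which nowhere oscillates more than the data do. Let $\omega_\zeta$ be harmonic measure on the unit circle $\T$ from the point $\zeta\in\D$, and for $\varphi\in L^2(\T)$ put
\begin{equation*}
  V_\zeta(\varphi)=\inf_{c\in\C}\int_\T|\varphi-c|^2\dd\omega_\zeta .
\end{equation*}

\begin{theorem}
\label{thm:local}
Let $f_1,f_2\in H^\infty$ satisfy~\eqref{eq:corona}. Then there is $g\in H^\infty$ such that $u=f_1+gf_2$ is invertible in $H^\infty$, $\|g\|_\infty+\|1/u\|_\infty\le C$, and
\begin{equation}
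\label{eq:local}
  V_\zeta(g)+V_\zeta(1/u)\le C\bigl(V_\zeta(f_1)+V_\zeta(f_2)\bigr)
\end{equation}
for all $\zeta\in\D$. The constant $C$ depends only on $\delta$.
\end{theorem}

Treil's theorem is not used in the proof, so we obtain a short new proof of it as well. Theorem~\ref{thm:local} also gives stable rank one for the bounded functions in the M\"obius invariant spaces $Q_p$. We believe that this case was obtained earlier by J.\ Pau and D.\ Su\'arez, and we make no claim to it.

Our first step is in the spirit of the paper~\cite{HN} of G.\ A.\ Hjelle and A.\ Nicolau. To imitate the modulus of an inner function, they sweep its zeros by harmonic measure onto a Carleson contour, and afterwards turn the resulting continuous mass back into integer masses. We proceed in three steps. First we keep only the modulus of $f_1$. Its zeros are replaced by the average of the zeros of the shifts $f_1-a$, and this mass is swept to $\T$, by a normalized restriction of harmonic measure, along geodesic cuts on which $|f_2|$ is not small. The result is a continuous function $\Phi$ such that
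\begin{enumerate}
\item[(a)] $\re\Phi$ is bounded, and $\bar\partial\Phi$ is controlled by the oscillation of $f_1$,
\item[(b)] where $|f_2|$ is small, $\Phi$ is analytic and $|e^\Phi|=|f_1|$.
\end{enumerate}
Since fractional masses have been moved, $e^\Phi$ differs from $f_1$ by a constant phase on each component of the set in (b). The second step removes this phase: on each component we round $\Phi$ to a true branch of $\log f_1$. In the last step a $\bar\partial$-equation makes the rounded function analytic.

The use of cuts and of a logarithm of $f_1$ goes back to~\cite{Treil}. The cost of the rounding is estimated as in T.\ Wolff's proof of the Corona Theorem~\cite[Ch.\ VIII]{Garnett}. The choice of a bounded solution in the last step is an instance of the hereditary properties of the unimodular functions of V.\ Adamyan, D.\ Arov and M.\ Krein~\cite{AAK}, studied by V.\ Peller, S.\ Khrushchev, A.\ Volberg and V.\ Tolokonnikov. See~\cite[Ch.\ 5 and 7]{Peller}.

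Averaging over shifts also determines the stable rank of two larger algebras. The Nevanlinna class $N$ consists of the quotients $\varphi/s$ with $\varphi,s\in H^\infty$ and $s$ free of zeros. The Smirnov class $N^+$ consists of those for which $s$ can be taken outer. R.\ Mortini~\cite{Mortini} deduced a corona theorem for $N$ from a theorem of Wolff. A.\ Hartmann, X.\ Massaneda and A.\ Nicolau proved in~\cite{HMN} that the stable rank of $N$ is greater than one, and left open the following problem.

\begin{enumerate}
\addtocounter{enumi}{1}
\item Is the stable rank of the Nevanlinna class equal to two?
\end{enumerate}

\begin{theorem}
\label{thm:nevanlinna}
The algebras $N$ and $N^+$ have stable rank two. Moreover, if $(f_1,f_2,f_3)$ is unimodular in one of them, then so is $(f_1+a_1f_3,\,f_2+a_2f_3)$ for almost every $(a_1,a_2)\in\C^2$.
\end{theorem}

There are two related questions which we have not been able to answer.
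\begin{enumerate}
\addtocounter{enumi}{2}
\item How fast does the best constant in Theorem~\ref{thm:local} grow as $\delta\to0$?
\item What is the stable rank of the Nevanlinna class of the unit ball of $\C^n$?
\end{enumerate}

\section{Construction of the cuts}
Let $m$ be normalized arclength on $\T$, and write $H^2_-=L^2(\T)\ominus H^2$. For $\zeta\in\D$ set
\begin{equation*}
  \tau_\zeta(w)=\frac{\zeta+w}{1+\bar\zeta w},\qquad
  k_\zeta(z)=\frac{(1-|\zeta|^2)^{1/2}}{1-\bar\zeta z},\qquad
  G(z,\zeta)=\log\frac1{|\tau_\zeta^{-1}(z)|}.
\end{equation*}
Then $|k_\zeta|^2=|(\tau_\zeta^{-1})'|$ and $\mathrm d\omega_\zeta=|k_\zeta|^2\dd m$. If $\lambda\in\D$ and $\zeta'=\tau_\lambda^{-1}(\zeta)$, the chain rule gives
\begin{equation}
\label{eq:chain}
  |k_\zeta(\tau_\lambda(w))|\,|\tau_\lambda'(w)|^{1/2}=|k_{\zeta'}(w)| ,
\end{equation}
and we have
\begin{equation}
\label{eq:green}
  (1-|\lambda|^2)\,|k_\zeta(\lambda)|^2=1-|\zeta'|^2\le 2G(\lambda,\zeta).
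\end{equation}
For $f\in H^2$ the Littlewood--Paley identity reads
\begin{equation}
\label{eq:LP}
  V_\zeta(f)=\int_\T|f-f(\zeta)|^2\dd\omega_\zeta=\frac2\pi\int_\D|f'(z)|^2G(z,\zeta)\dd A(z).
\end{equation}
Since $2V_\zeta(\varphi)=\iint|\varphi(x)-\varphi(y)|^2\dd\omega_\zeta(x)\dd\omega_\zeta(y)$, any function $\Theta$ which is $K$-Lipschitz on the range of $(\varphi_1,\dots,\varphi_n)$ satisfies
\begin{equation}
\label{eq:lip}
  V_\zeta\bigl(\Theta(\varphi_1,\dots,\varphi_n)\bigr)\le K^2\sum_j V_\zeta(\varphi_j).
\end{equation}

We need two classical estimates. The first is Carleson's embedding theorem~\cite[Ch.\ I and VI]{Garnett}. If $\mu$ is a positive measure in $\D$ with $\int|k_\zeta|^2\dd\mu\le M$ for all $\zeta\in\D$, and $1<s<\infty$, then
\begin{equation}
\label{eq:embedding}
  \int_\D\Bigl(\int_\T|\varphi|\dd\omega_\lambda\Bigr)^s\dd\mu(\lambda)\le C_sM\int_\T|\varphi|^s\dd m .
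\end{equation}
The second is Hall's lemma. It says that the harmonic measure at the origin of a compact set $K\subset\D\setminus\{0\}$ is at least an absolute constant times the length of the radial projection of $K$. See~\cite{Hall} or~\cite{MS}. If $U\ge0$ is superharmonic and $K\subset\{U>t\}$, this harmonic measure is at most $U(0)/t$. Hence there is an absolute constant $C_0$ such that
\begin{equation}
\label{eq:hall}
  m\Bigl\{\xi\in\T\colon \sup_{0\le r<1}U(r\xi)>t\Bigr\}\le \frac{C_0\,U(0)}t,\qquad t>0 .
\end{equation}

In this section and the next, $f_1$ and $f_2$ satisfy~\eqref{eq:corona} and are analytic in a neighborhood of $\overline\D$. The letter $C$ denotes constants depending only on $\delta$. Fix $0<\eta<\delta/8$, depending only on $\delta$, with
\begin{equation}
\label{eq:eta}
  C_0\log\frac2\delta\le\frac14\log\frac1{4\eta},
\end{equation}
and let
\begin{equation*}
  \Omega=\{z\in\overline\D\colon |f_2(z)|<4\eta\}.
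\end{equation*}
Let $\Lambda$ be the convolution of $\log|w|$ with a smooth radial probability density supported in $|w|\le\delta/2$. Then $\Lambda$ is smooth and subharmonic in $\C$, and $\Lambda(w)=\log|w|$ for $|w|\ge\delta/2$.

\begin{lemma}
\label{lem:cuts}
There is a continuous function $\Phi$ on $\overline\D$ such that
\begin{enumerate}
\item[(a)] $\re\Phi=\Lambda\circ f_1$,
\item[(b)] the distribution $\nu_1=\bar\partial\Phi$ is a bounded function in $\D$ which vanishes on $\Omega$,
\item[(c)] for all $p\in H^2$ and $\zeta\in\D$,
\begin{equation*}
  \int_\D|p\,k_\zeta\,\nu_1|\dd A\le C\,\|p\|_2\,V_\zeta(f_1)^{1/2}.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the positive measure
\begin{equation*}
  \mathrm d\sigma=\frac1{2\pi}\Delta(\Lambda\circ f_1)\dd A=\frac1{2\pi}(\Delta\Lambda)(f_1)\,|f_1'|^2\dd A ,
\end{equation*}
which is an average of the counting measures of the zeros of $f_1-a$. It has bounded density, and it is carried by $S=\{\lambda\in\D\colon|f_1(\lambda)|\le\delta/2\}$. By~\eqref{eq:LP},
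\begin{equation}
\label{eq:sigma}
  \int_\D G(\lambda,\zeta)\dd\sigma(\lambda)\le C\,V_\zeta(f_1)\le C,\qquad \zeta\in\D .
\end{equation}
Let $h_0$ be analytic in $\D$ and continuous on $\overline\D$, with $\re h_0=\Lambda\circ f_1$ on $\T$. Such a function exists because $\Lambda\circ f_1$ is smooth. Green's formula gives
\begin{equation}
\label{eq:riesz}
  \Lambda(f_1(z))=\re h_0(z)-\int_\D G(z,\lambda)\dd\sigma(\lambda).
\end{equation}

For $\lambda\in S$ and $\xi\in\T$, the cut $\gamma_{\lambda,\xi}$ is the closed geodesic ray $\tau_\lambda([0,\xi])$. The admissible directions at $\lambda$ are
\begin{equation*}
  E_\lambda=\bigl\{\xi\in\T\colon \re(\bar\lambda\xi)\ge0,\ \gamma_{\lambda,\xi}\cap\Omega=\emptyset\bigr\}.
\end{equation*}
We have $|f_2(\lambda)|\ge\delta/2$. Apply~\eqref{eq:hall} to $U=-\log|f_2\circ\tau_\lambda|$ with $t=\log(1/4\eta)$. By~\eqref{eq:eta}, the directions whose cut meets $\Omega$ have measure at most $1/4$. Therefore $m(E_\lambda)\ge1/4$. The set of pairs $(\lambda,\xi)$ with $\xi\in E_\lambda$ is closed in $S\times\T$, and on it we define the finite measure
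\begin{equation*}
  \mathrm d\Sigma(\lambda,\xi)=\frac{\mathrm dm(\xi)\dd\sigma(\lambda)}{m(E_\lambda)}\le4\dd m(\xi)\dd\sigma(\lambda).
\end{equation*}
Its first marginal is $\sigma$.

On $\overline\D\setminus\gamma_{\lambda,\xi}$ let $L_{\lambda,\xi}$ be the branch of $\log\bigl(\bar\xi\,\tau_\lambda^{-1}\bigr)$ with imaginary part in $(0,2\pi)$, and put
\begin{equation*}
  \Phi(z)=h_0(z)+\int L_{\lambda,\xi}(z)\dd\Sigma(\lambda,\xi).
\end{equation*}
A given point $z\in\overline\D$ lies on at most one cut issuing from each $\lambda\ne z$. Hence $L_{\lambda,\xi}$ is defined and continuous at $z$ for $\Sigma$-almost every $(\lambda,\xi)$. By bounded convergence, $\operatorname{Im}\Phi$ is continuous on $\overline\D$. Since $\re L_{\lambda,\xi}=-G(\cdot,\lambda)$, part (a) follows from~\eqref{eq:riesz}. In particular $\Phi$ is continuous.

The function $L_{\lambda,\xi}$ is analytic off the cut, jumps by $2\pi i$ across it, and has only a logarithmic singularity at $\lambda$. By Stokes' formula, $\bar\partial L_{\lambda,\xi}$ is a measure whose variation is $\pi$ times arclength on the cut. So $\bar\partial\Phi$ is a measure, and for Borel functions $\varphi\ge0$,
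\begin{equation}
\label{eq:variation}
  \int_\D\varphi\dd|\bar\partial\Phi|\le\pi\int\!\!\int_{\gamma_{\lambda,\xi}}\varphi\,|\mathrm dz|\dd\Sigma(\lambda,\xi).
\end{equation}
No admissible cut meets $\Omega$, so this measure vanishes there. Polar coordinates and the substitution $z=\tau_\lambda(w)$ give
\begin{equation*}
  \int_\T\int_{\gamma_{\lambda,\xi}}\varphi\,|\mathrm dz|\dd m(\xi)
  =\frac1{2\pi}\int_\D\frac{(1-|\lambda|^2)\,\varphi(z)}{|z-\lambda|\,|1-\bar\lambda z|}\dd A(z)
  \le\frac1\pi\int_\D\frac{\varphi(z)}{|z-\lambda|}\dd A(z).
\end{equation*}
As $\sigma$ has bounded density, so does $\bar\partial\Phi$. This proves (b).

We turn to (c). Fix $\lambda\in S$ and let $\zeta'=\tau_\lambda^{-1}(\zeta)$. If $\xi\in E_\lambda$ and $0\le r\le1$, then $|1+\bar\lambda r\xi|\ge1$, and so $|\tau_\lambda'(r\xi)|\le1-|\lambda|^2$. From~\eqref{eq:chain} and~\eqref{eq:green} we get
\begin{equation*}
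  \int_{\gamma_{\lambda,\xi}}|p\,k_\zeta|\,|\mathrm dz|
  \le(1-|\lambda|^2)^{1/2}\bigl(2G(\lambda,\zeta)\bigr)^{1/2}\int_0^1\frac{|p(\tau_\lambda(r\xi))|}{|1-\overline{\zeta'}r\xi|}\dd r .
\end{equation*}
Integrate in $\xi$, using H\"older's inequality with exponents $3/2$ and $3$. For every $r<1$,
\begin{equation*}
  \Bigl(\int_\T|p(\tau_\lambda(r\xi))|^{3/2}\dd m(\xi)\Bigr)^{2/3}\le\Bigl(\int_\T|p|^{3/2}\dd\omega_\lambda\Bigr)^{2/3}\overset{\text{def}}{=}p^*(\lambda)
\end{equation*}
and
\begin{equation*}
  \Bigl(\int_\T|1-\overline{\zeta'}r\xi|^{-3}\dd m(\xi)\Bigr)^{1/3}\le C(1-r)^{-2/3}.
\end{equation*}
The last expression is integrable in $r$. Hence~\eqref{eq:variation} and the Cauchy--Schwarz inequality yield
\begin{equation*}
  \int_\D|p\,k_\zeta\,\nu_1|\dd A
  \le C\Bigl(\int_\D p^*(\lambda)^2(1-|\lambda|^2)\dd\sigma(\lambda)\Bigr)^{1/2}\Bigl(\int_\D G(\lambda,\zeta)\dd\sigma(\lambda)\Bigr)^{1/2}.
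\end{equation*}
By~\eqref{eq:green} and~\eqref{eq:sigma}, the estimate~\eqref{eq:embedding} applies to the measure $(1-|\lambda|^2)\dd\sigma$ with $M\le C$. Taking $\varphi=|p|^{3/2}$ and $s=4/3$, we see that the first factor is at most $C\|p\|_2$. The second is at most $CV_\zeta(f_1)^{1/2}$ by~\eqref{eq:sigma}.
\end{proof}

\section{Construction of the logarithm}
On $\Omega$ we have $|f_1|>\delta/2$. By Lemma~\ref{lem:cuts}, the function $f_1e^{-\Phi}$ is continuous and of modulus one on $\Omega$, and it is analytic in $\Omega\cap\D$. It is therefore locally constant, and we may write
\begin{equation*}
  f_1=e^{\Phi+i\kappa}\quad\text{on }\Omega,
\end{equation*}
where $\kappa\colon\Omega\to(-\pi,\pi]$ is locally constant. The fact that $\kappa$ can be taken bounded is what makes the rounding cheap. Fix a smooth function $\chi\colon\C\to[0,1]$ with $\chi(w)=1$ for $|w|\le2\eta$ and $\chi(w)=0$ for $|w|\ge3\eta$, and define
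\begin{equation*}
  F=\Phi+i\kappa\,\chi(f_2),
\end{equation*}
the last term being zero outside $\Omega$. Then $F$ is continuous on $\overline\D$ and
\begin{equation}
\label{eq:F}
  \re F=\Lambda\circ f_1\quad\text{on }\overline\D,\qquad e^F=f_1\quad\text{where }|f_2|<2\eta .
\end{equation}
Let $\psi(w)=w^{-1}\bar\partial\chi(w)$, a smooth function supported in $2\eta\le|w|\le3\eta$. We have $\bar\partial F=f_2\nu$, where
\begin{equation*}
  \nu=\frac{\nu_1}{f_2}+\nu_2,\qquad \nu_2=i\kappa\,\psi(f_2)\,\overline{f_2'} ,
\end{equation*}
and $\nu_1/f_2$ is understood to be zero on $\Omega$. The function $\nu$ is bounded and vanishes where $|f_2|<2\eta$. From now on we abbreviate
\begin{equation*}
  \mathcal V_\zeta=V_\zeta(f_1)+V_\zeta(f_2)\le2 .
\end{equation*}

\begin{lemma}
\label{lem:cauchy}
The function
\begin{equation*}
  v_0(z)=\frac1\pi\int_\D\frac{\nu(w)}{z-w}\dd A(w)
\end{equation*}
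is continuous in $\C$ and satisfies $\bar\partial v_0=\nu$ in $\D$. Its restriction to $\T$ belongs to $H^2_-$, and $V_\zeta(v_0)\le C\mathcal V_\zeta$ for all $\zeta\in\D$.
\end{lemma}

\begin{proof}
The first assertions hold because $\nu$ is bounded. Expanding $v_0$ at infinity, we find that $v_0|_\T\in H^2_-$ and that
\begin{equation*}
  \int_\T v_0\,z\varphi\dd m=\frac1\pi\int_\D\varphi\,\nu\dd A,\qquad\varphi\in H^2 .
\end{equation*}
On $\T$ the function $v_0\circ\tau_\zeta$ is a constant plus an element of $H^2_-$. Thus $V_\zeta(v_0)^{1/2}$ is the distance from $v_0$ to $H^2$ in $L^2(\omega_\zeta)$, that is, the distance from $v_0k_\zeta$ to $H^2$ in $L^2(m)$. By duality,
\begin{equation*}
  V_\zeta(v_0)^{1/2}=\frac1\pi\sup\Bigl\{\Bigl|\int_\D p\,k_\zeta\,\nu\dd A\Bigr|\colon p\in H^2,\ \|p\|_2\le1\Bigr\}.
\end{equation*}
Since $|\nu_1/f_2|\le|\nu_1|/(4\eta)$, the contribution of this term is handled by Lemma~\ref{lem:cuts}(c). It remains to show that
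\begin{equation}
\label{eq:wolff}
  \Bigl|\int_\D p\,k_\zeta\,\nu_2\dd A\Bigr|\le C\,\|p\|_2\,V_\zeta(f_2)^{1/2}.
\end{equation}

The substitution $z=\tau_\zeta(w)$ replaces $f_2$ and $\kappa$ by $f_2\circ\tau_\zeta$ and $\kappa\circ\tau_\zeta$. It replaces $pk_\zeta$ by $(p\circ\tau_\zeta)(k_\zeta\circ\tau_\zeta)\tau_\zeta'$, whose $H^2$-norm is $\|p\|_2$ by~\eqref{eq:chain}. So we may take $\zeta=0$, and by density we may take $p$ to be a polynomial. As $\kappa$ is bounded and locally constant, $\nu_2$ is smooth on $\overline\D$ and
\begin{equation*}
  |\nu_2|\le C|f_2'|,\qquad|\partial\nu_2|\le C|f_2'|^2 .
\end{equation*}
Integration by parts gives
\begin{equation*}
  \Bigl|\int_\D p\,\nu_2\dd A\Bigr|=2\Bigl|\int_\D\partial(zp\,\nu_2)\log\frac1{|z|}\dd A\Bigr|
  \le C\int_\D\bigl(|(zp)'|+|pf_2'|\bigr)\,|f_2'|\log\frac1{|z|}\dd A .
\end{equation*}
Write $pf_2'=(pf_2)'-p'f_2$ and recall that $|f_2|\le1$. Now~\eqref{eq:wolff} follows from the Cauchy--Schwarz inequality and~\eqref{eq:LP}.
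\end{proof}

The size of $v_0$ is not controlled by $\delta$. The next lemma corrects this without losing the estimate of the oscillation. We use the projections $P_+$ and $P_-$ onto $H^2$ and $H^2_-$, and the operators $T_\varphi f=P_+(\varphi f)$ and $H_\varphi f=P_-(\varphi f)$ on $H^2$. Nehari's theorem states that $\|H_\varphi\|=\dist(\varphi,H^\infty)$. Fefferman's theorem, in terms of the Garsia norm, states that
\begin{equation}
\label{eq:fefferman}
  \dist(\varphi,H^\infty)\le C_1\sup_{\zeta\in\D}V_\zeta(\varphi)^{1/2},\qquad\bar\varphi\in H^\infty,
\end{equation}
with an absolute constant $C_1$. See~\cite[Ch.\ 1]{Peller} and~\cite[Ch.\ VI]{Garnett}.

\begin{lemma}
\label{lem:nehari}
Let $\bar\varphi\in H^\infty$, and assume that $V_\zeta(\varphi)\le M^2$ for all $\zeta\in\D$, where $M>0$. Then there is $v\in\varphi+H^\infty$ such that $\|v\|_\infty\le2C_1M$ and $V_\zeta(v)\le26\,V_\zeta(\varphi)$ for all $\zeta\in\D$.
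\end{lemma}

\begin{proof}
Dividing by $2C_1M$, we may assume by~\eqref{eq:fefferman} that $\dist(\varphi,H^\infty)\le1/2$, and we look for $v$ of modulus one. Take $\varphi_0\in\varphi+H^\infty$ with $\|\varphi_0\|_\infty<1$. The distance from $\varphi_0+c$ to $zH^\infty$ is a continuous and unbounded function of $c\ge0$, and it is less than one at $c=0$. Choose $c$ so that it equals one. By weak-star compactness there is $v\in\varphi_0+c+zH^\infty$ with $\|v\|_\infty=1$. Then
\begin{equation*}
  \|H_{\bar zv}\|=1,\qquad\|H_v\|\le\tfrac12 .
\end{equation*}

Since $H_{\bar zv}(zf)=H_vf$, the operator $H_{\bar zv}$ is a rank one perturbation of an operator of norm at most $1/2$. It therefore attains its norm at some $p\in H^2$, $p\ne0$. Equality holds throughout
\begin{equation*}
  \|p\|_2=\|P_-(\bar zvp)\|_2\le\|vp\|_2\le\|p\|_2 .
\end{equation*}
Hence $|v|=1$ almost everywhere, and $vp=\bar q$ for some $q\in H^2$. Moreover $q(0)\ne0$, since otherwise $\|H_vp\|_2=\|p\|_2$. For a polynomial $Q$ we have $T_v(pQ)=P_+(\bar qQ)$. The map $Q\mapsto P_+(\bar qQ)$ is triangular with diagonal entries $\overline{q(0)}$, so the range of $T_v$ contains all polynomials. Also
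\begin{equation*}
  \|T_vf\|_2^2=\|f\|_2^2-\|H_vf\|_2^2\ge\tfrac34\|f\|_2^2 .
\end{equation*}
Thus $T_v$ is invertible, and its adjoint $T_{\bar v}$ obeys the same lower bound. This means that $\|H_{\bar v}\|\le1/2$.

Fix $\zeta\in\D$ and let $b=v\circ\tau_\zeta$. Composition with $\tau_\zeta$ preserves distances to $H^\infty$, so $\|H_b\|\le1/2$ and $\|H_{\bar b}\|\le1/2$. Write $b=b_0+b_++b_-$ with $b_0\in\C$, $b_+\in zH^2$ and $b_-\in H^2_-$. Then
\begin{equation*}
  \|b_-\|_2^2=V_\zeta(\varphi),\qquad V_\zeta(v)=\|b_+\|_2^2+\|b_-\|_2^2 .
\end{equation*}
As $b_-=H_b1$ and $\overline{b_+}=H_{\bar b}1$, both have norm at most $1/2$, and so $|b_0|^2\ge1/2$. Applying $P_-$ to the identity $\bar bb=1$ gives
\begin{equation*}
  b_0\,\overline{b_+}+H_{\bar b}\,b_++P_-(\bar b\,b_-)=0 .
\end{equation*}
Consequently $(2^{-1/2}-\frac12)\|b_+\|_2\le\|b_-\|_2$, which implies $\|b_+\|_2\le5\|b_-\|_2$.
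\end{proof}

By Lemmas~\ref{lem:cauchy} and~\ref{lem:nehari}, we can add a function in $H^\infty$ to $v_0$ and obtain a bounded continuous function $v$ in $\D$ with $\bar\partial v=\nu$, whose radial limits satisfy
\begin{equation}
\label{eq:v}
  \|v\|_{L^\infty(\T)}\le C,\qquad V_\zeta(v)\le C\mathcal V_\zeta\quad\text{for all }\zeta\in\D .
\end{equation}
The logarithm we want is
\begin{equation*}
  h=F-f_2v .
\end{equation*}
It is bounded and $\bar\partial h=0$, so $h\in H^\infty$.

\section{Proof of the reduction}
We first prove Theorem~\ref{thm:local} for data which are analytic in a neighborhood of $\overline\D$. Let $u=e^h$. By~\eqref{eq:F},
\begin{equation*}
  \re h=\Lambda(f_1)-\re(f_2v)\quad\text{almost everywhere on }\T .
\end{equation*}
Hence~\eqref{eq:v} shows that $|\re h|\le C$ on $\T$, and then also in $\D$. So $\|u\|_\infty+\|1/u\|_\infty\le C$. From~\eqref{eq:lip} and~\eqref{eq:v} we get $V_\zeta(h)=2V_\zeta(\re h)\le C\mathcal V_\zeta$. The functions $e^{\pm w}$ are Lipschitz in the strip $|\re w|\le C$, and therefore
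\begin{equation}
\label{eq:u}
  V_\zeta(u)+V_\zeta(1/u)\le C\mathcal V_\zeta .
\end{equation}

Let $\mathcal E(x,y)=(e^{-xy}-1)/x$, an entire function of two variables. In the open set where $|f_2|<2\eta$, the function $v$ is analytic, and~\eqref{eq:F} gives
\begin{equation*}
  u-f_1=f_1\bigl(e^{-f_2v}-1\bigr)=f_2\,f_1\,\mathcal E(f_2,v).
\end{equation*}
We define $g=f_1\mathcal E(f_2,v)$ in this set, and $g=(u-f_1)/f_2$ where $|f_2|>\eta$. The two definitions agree on the overlap. Thus $g\in H^\infty$ and $u=f_1+gf_2$. Almost everywhere on $\T$,
\begin{equation*}
  g=\chi(2f_2)\,f_1\,\mathcal E(f_2,v)+\frac{1-\chi(2f_2)}{f_2}\,(u-f_1).
\end{equation*}
The right side is a smooth function, depending only on $\delta$, of the four variables $f_1,f_2,v,u$. Each of them is bounded by $C$ on $\T$. So $\|g\|_\infty\le C$, and~\eqref{eq:lip}, \eqref{eq:v} and~\eqref{eq:u} show that $V_\zeta(g)\le C\mathcal V_\zeta$.

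For general data we apply this to the dilations $f_1(rz)$ and $f_2(rz)$, $r<1$, which satisfy~\eqref{eq:corona}. Along a sequence $r\to1$ the solutions converge locally uniformly to functions $g$ and $u=f_1+gf_2$ with $\|g\|_\infty+\|1/u\|_\infty\le C$. The dilations converge in $H^2$, so for each $\zeta$ their oscillations tend to $V_\zeta(f_1)$ and $V_\zeta(f_2)$. By~\eqref{eq:LP} and Fatou's lemma, \eqref{eq:local} holds in the limit. This proves Theorem~\ref{thm:local}.

We now deduce Theorem~\ref{thm:dirichlet}. Let $(f_1,f_2)$ be unimodular in $M(D_\rho)$ or in $H^\infty\cap D_\rho$. The elements of both algebras are bounded, so we may assume~\eqref{eq:corona}. Take $g$ and $u$ from Theorem~\ref{thm:local}, and let $\varphi$ be either $g$ or $1/u$. We must show that $\varphi$ lies in the algebra.

For $p\in H^2$ and $\phi\in H^\infty$ we have
\begin{equation*}
  p\phi-p(\zeta)\phi(\zeta)=\phi\,\bigl(p-p(\zeta)\bigr)+p(\zeta)\bigl(\phi-\phi(\zeta)\bigr).
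\end{equation*}
The triangle inequality in $L^2(\omega_\zeta)$ then gives
\begin{equation*}
  \bigl|V_\zeta(p\phi)^{1/2}-|p(\zeta)|\,V_\zeta(\phi)^{1/2}\bigr|\le\|\phi\|_\infty V_\zeta(p)^{1/2}.
\end{equation*}
Use this with $\phi=\varphi$, $\phi=f_1$ and $\phi=f_2$. Together with~\eqref{eq:local} it yields
\begin{equation*}
  V_\zeta(p\varphi)\le C\bigl(V_\zeta(p)+V_\zeta(pf_1)+V_\zeta(pf_2)\bigr),\qquad\zeta\in\D .
\end{equation*}
In view of~\eqref{eq:LP}, this says that
\begin{equation}
\label{eq:weight}
  \int_\D|(p\varphi)'|^2W\dd A\le C\int_\D\bigl(|p'|^2+|(pf_1)'|^2+|(pf_2)'|^2\bigr)W\dd A
\end{equation}
for $W=G(\cdot,\zeta)$. Integrating in $\zeta$, we obtain~\eqref{eq:weight} whenever $W$ is the Green potential of a positive measure. The superharmonic functions $\min\{\rho,nG(\cdot,0)\}$ have no positive harmonic minorant, so they are Green potentials. They increase to $\rho$, and hence~\eqref{eq:weight} holds for $W=\rho$.

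If $f_1,f_2\in M(D_\rho)$, the right side is finite for every $p\in D_\rho$, and so $\varphi\in M(D_\rho)$. If $f_1,f_2\in H^\infty\cap D_\rho$, the choice $p=1$ shows that $\varphi\in H^\infty\cap D_\rho$. The proof of Theorem~\ref{thm:dirichlet} is complete.

\section{Reduction in the Nevanlinna class}
In this section we prove Theorem~\ref{thm:nevanlinna}. Let $A$ be $N$ or $N^+$. Bounded outer functions are invertible in $A$, and every element of $A$ is a bounded function divided by a bounded invertible element of $A$.

The stable rank is not one. For $N$ this is proved in~\cite{HMN}, and the following example covers both algebras. Let $B$ be the Blaschke product with zeros $\lambda_n=1-2^{-n}$. This sequence is interpolating, so $|B'(\lambda_n)|\ge c\,2^n$. Put $f=B+(1-z)^2$. The identity $f(f-2B)+B^2=(1-z)^4$ shows that $(f,B^2)$ is unimodular in $A$. If $u=f+gB^2$ were invertible in $A$, then $\log|u|$ would be a difference of positive harmonic functions, and $|u'/u|\le C(1-|z|)^{-2}$. But
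\begin{equation*}
  \Bigl|\frac{u'(\lambda_n)}{u(\lambda_n)}\Bigr|=4^n\bigl|B'(\lambda_n)-2^{1-n}\bigr|\ge\frac c2\,8^n
\end{equation*}
for large $n$, a contradiction.

Now let $f=(f_1,f_2,f_3)$ be unimodular in $A$. We use Euclidean norms for vectors. After multiplying by an invertible element we may assume that $|f|\le1$ in $\D$. Clearing the denominators in a relation $\sum g_jf_j=1$, we find a bounded invertible element $s$ of $A$ with $|s|\le|f|$. Fix $R>0$. For $a\in\C^2$ with $|a|\le R$ and $x\in\C^3$, let
\begin{equation*}
  \pi_ax=(x_1+a_1x_3,\ x_2+a_2x_3).
\end{equation*}
The next lemma plays the role of Frostman's theorem.

\begin{lemma}
\label{lem:shift}
For almost every $a$ with $|a|\le R$, the function $\pi_af$ has no zeros, and $W=|f|^4\,|\pi_af|^{-3/2}$ has a superharmonic majorant in $\D$ which is finite at the origin.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $R$. If $\pi_af(z)=0$, then $f_3(z)\ne0$ and $a=-(f_1(z),f_2(z))/f_3(z)$. Such points $a$ form a null set in $\C^2$. For $x\ne0$ we claim that
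\begin{equation}
\label{eq:average}
  \int_{|a|\le R}|\pi_ax|^{-7/2}\dd a\le C|x|^{-7/2}.
\end{equation}
If $|x_3|<|x|/(2R+2)$, then $|\pi_ax|\ge|x|/2$. Otherwise $|\pi_ax|=|x_3|\,|a-a^0|$ for some $a^0\in\C^2$, and the singularity $|a-a^0|^{-7/2}$ is integrable in real dimension four. This proves~\eqref{eq:average}.

Since $|\pi_ax|\le C|x|$, the second derivatives of $x\mapsto|x|^4|\pi_ax|^{-3/2}$ are bounded by $C|x|^4|\pi_ax|^{-7/2}$. The components of $f$ are harmonic, so
\begin{equation*}
  |\Delta W|\le C\,|f'|^2\,|f|^4\,|\pi_af|^{-7/2}.
\end{equation*}
By~\eqref{eq:average} and~\eqref{eq:LP},
\begin{equation*}
  \int_{|a|\le R}\int_\D|\Delta W|\log\frac1{|z|}\dd A\dd a\le C\int_\D|f'|^2\log\frac1{|z|}\dd A<\infty .
\end{equation*}
For almost every $a$ the inner integral on the left is finite. Then
\begin{equation*}
  U(z)=W(z)+\frac1{2\pi}\int_\D G(z,\lambda)\max\{\Delta W(\lambda),0\}\dd A(\lambda)
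\end{equation*}
is superharmonic, majorizes $W$, and is finite at the origin.
\end{proof}

Fix $a$ as in the lemma, and allow constants to depend on $a$ and $f$. For $n=0,1,2,\dots$ consider
\begin{align*}
  X_n&=\bigl\{z\in\D\colon|\pi_af(z)|\le2^{-n},\ |f(z)|\ge2^{-n/16}\bigr\},\\
  Y_n&=\Bigl\{\xi\in\T\colon\sup_{0\le r<1}W(r\xi)>2^{5n/4-6}\Bigr\}.
\end{align*}
By Lemma~\ref{lem:shift} and~\eqref{eq:hall}, $m(Y_n)\le C\,2^{-5n/4}$.

Let $z\in X_n$. As $f$ is bounded, Cauchy's estimates provide $c>0$ such that $f$ and $\pi_af$ differ from their values at $z$ by at most $2^{-n-1}$ in the disk of center $z$ and radius $c\,2^{-n}(1-|z|)$. In this disk $|\pi_af|\le2^{1-n}$ and $|f|\ge2^{-n/16-1}$, so $W>2^{5n/4-6}$. Hence $Y_n$ contains an arc of length $c\,2^{-n}(1-|z|)$ centered at $z/|z|$, or all of $\T$ if $z=0$. It follows that
\begin{equation*}
  \omega_z(Y_n)\ge c'\,2^{-n},\qquad z\in X_n .
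\end{equation*}
Define
\begin{equation*}
  H(z)=\frac1{c'}\sum_{n=0}^\infty(n+1)\,2^n\,\omega_z(Y_n).
\end{equation*}
Since $\sum(n+1)2^nm(Y_n)<\infty$, this is the Poisson integral of a nonnegative integrable function. Moreover $H\ge n+1$ on $X_n$.

Suppose that $2^{-n-1}<|\pi_af(z)|\le2^{-n}$ for some $n\ge0$. If $z\in X_n$, then $|\pi_af(z)|\ge e^{-H(z)}$. If not, then $|f(z)|<2^{-n/16}$, and so $|\pi_af(z)|>\frac12|f(z)|^{16}$. Therefore, at every point of $\D$,
\begin{equation*}
  |\pi_af|\ge|s_1|,\qquad s_1=\tfrac12\,s^{16}\,e^{-H-i\widetilde H},
\end{equation*}
where $\widetilde H$ is a harmonic conjugate of $H$. The function $s_1$ is bounded and invertible in $A$.

Wolff's theorem~\cite[Theorem VIII.2.3]{Garnett} states that if $\varphi,\varphi_1,\varphi_2\in H^\infty$ and $|\varphi|\le|\varphi_1|+|\varphi_2|$, then $\varphi^3$ belongs to the ideal of $H^\infty$ generated by $\varphi_1$ and $\varphi_2$. Thus the two components of $\pi_af$ generate an ideal of $A$ which contains the invertible element $s_1^3$. So $(f_1+a_1f_3,f_2+a_2f_3)$ is unimodular in $A$. Since $R$ was arbitrary, Theorem~\ref{thm:nevanlinna} follows.

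\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}

\begin{thebibliography}{99}

\bibitem{AAK}
V.~M. Adamyan, D.~Z. Arov and M.~G. Krein,
\emph{Infinite Hankel matrices and generalized Carath\'eodory--Fej\'er and I.~Schur problems},
Funct.\ Anal.\ Appl. \textbf{2} (1968), 269--281.

\bibitem{Aleman}
Alexandru Aleman,
\emph{The multiplication operator on Hilbert spaces of analytic functions},
Habilitationsschrift, FernUniversit\"at Hagen, 1993.

\bibitem{Bass}
Hyman Bass,
\emph{$K$-theory and stable algebra},
Publ.\ Math.\ IH\'ES \textbf{22} (1964), 5--60.

\bibitem{Carleson}
Lennart Carleson,
\emph{Interpolations by bounded analytic functions and the corona problem},
Ann.\ of Math. (2) \textbf{76} (1962), 547--559.

\bibitem{CS}
Gustavo Corach and F.~Daniel Su\'arez,
\emph{Stable rank in holomorphic function algebras},
Illinois J.\ Math. \textbf{29} (1985), 627--639.

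\bibitem{Garnett}
John~B. Garnett,
\emph{Bounded analytic functions},
Academic Press, 1981.

\bibitem{Hall}
Tord Hall,
\emph{Sur la mesure harmonique de certains ensembles},
Ark.\ Mat.\ Astr.\ Fys. \textbf{25A} (1937), no.~28.

\bibitem{HMN}
Andreas Hartmann, Xavier Massaneda and Artur Nicolau,
\emph{Finitely generated ideals in the Nevanlinna class},
Israel J.\ Math. \textbf{231} (2019), 139--179.

\bibitem{HN}
Geir Arne Hjelle and Artur Nicolau,
\emph{Approximating the modulus of an inner function},
Pacific J.\ Math. \textbf{228} (2006), 103--118.

\bibitem{JMW}
Peter~W. Jones, Donald~E. Marshall and Thomas Wolff,
\emph{Stable rank of the disc algebra},
Proc.\ Amer.\ Math.\ Soc. \textbf{96} (1986), 603--604.

\bibitem{Luo1}
Shuaibing Luo,
\emph{The corona theorem and Bass stable rank for $M(D(\sum_{i=1}^k a_i\delta_{\zeta_i}))$},
available on arXiv.

\bibitem{Luo2}
\bysame,
\emph{Corona theorem for the Dirichlet-type space},
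J.\ Geom.\ Anal. \textbf{32} (2022).

\bibitem{MS}
Donald~E. Marshall and Carl Sundberg,
\emph{Harmonic measure and radial projection},
Trans.\ Amer.\ Math.\ Soc. \textbf{316} (1989), 81--95.

\bibitem{Mortini}
Raymond Mortini,
\emph{Zur Idealstruktur von Unterringen der Nevanlinna-Klasse $N$},
S\'em.\ Math.\ Luxembourg, Travaux math\'ematiques I, 1989.

\bibitem{Peller}
Vladimir~V. Peller,
\emph{Hankel operators and their applications},
Springer, New York, 2003.

\bibitem{Richter}
Stefan Richter,
\emph{A representation theorem for cyclic analytic two-isometries},
Trans.\ Amer.\ Math.\ Soc. \textbf{328} (1991), 325--349.

\bibitem{Tolokonnikov}
Vadim~A. Tolokonnikov,
\emph{The corona theorem in algebras of bounded analytic functions},
Amer.\ Math.\ Soc.\ Transl. (2) \textbf{149} (1991).

\bibitem{Treil}
Sergei Treil,
\emph{The stable rank of the algebra $H^\infty$ equals $1$},
J.\ Funct.\ Anal. \textbf{109} (1992), 130--154.

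\bibitem{Trent}
Tavan~T. Trent,
\emph{A corona theorem for multipliers on Dirichlet space},
Integral Equations Operator Theory \textbf{49} (2004), 123--139.

\end{thebibliography}
\end{document}
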